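# THE CHEN–ZHANG THEOREM BY THE FREDHOLM ALTERNATIVE

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Z.-Q. Chen and T. Zhang on the Dirichlet problem for divergence form operators with singular lower-order terms and no maximum principle. A martingale argument gives uniqueness, the Fredholm alternative turns uniqueness into existence, and the gauge theorem then follows from Fatou's lemma. The elliptic theory that we quote concerns only the principal part of the operator. The original requirement that the diffusion matrix be close to the identity is not needed.

*AMS subject classifications.* Primary 60J57, 35J25; secondary 31C25, 35R05, 60H30.

*Key words and phrases.* Dirichlet problem, gauge theorem, time reversal, Fredholm alternative, Kato class, probabilistic representation.

## 1. Introduction.

Since Kakutani [13], solutions of Dirichlet problems have been written as averages of the boundary data over the paths of a diffusion. A drift or a potential gives each path a weight, and the expected weight at the exit time is called the gauge. Chen and Zhang [6] used time reversal to find the weight for

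$$
\mathcal Lu=\mathcal L_0u+b\cdot\nabla u-\operatorname{div}(\widehat b\,u)+qu,\qquad \mathcal L_0u:=\tfrac12\operatorname{div}(A\nabla u),
\tag{1.1}
$$

and proved that the Dirichlet problem is well posed once the gauge is finite at one point. We first recall their setting.

Throughout, $D\subset\mathbb R^n$ is a bounded Lipschitz domain, and $A$ is a measurable symmetric matrix function on $\mathbb R^n$ with $\lambda^{-1}I\le A\le\lambda I$. Let $\gamma(r)$ be $r^{2-n}$, $1+\log^+(1/r)$ or $1$, according as $n\ge3$, $n=2$ or $n=1$. A function $k$ vanishing off $D$ is in the Kato class $\mathbf K_n$ if

$$
\lim_{r\downarrow0}\sup_x\int_{B(x,r)}\gamma(|x-y|)\,|k(y)|\,dy=0 .
$$

The coefficients $b,\widehat b,q$ vanish off $D$ and satisfy

$$
|b|^2+|\widehat b|^2+|q|\in\mathbf K_n,\qquad |\widehat b|\in L^p(D)\ \text{ for some }p>n.
\tag{1.2}
$$

In particular $|\widehat b|\in L^2(D)$, so we may take $p\ge2$ even when $n=1$. For $f\in C(\partial D)$, a solution of

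$$
\mathcal Lu=0\ \text{ in }D,\qquad u=f\ \text{ on }\partial D
\tag{1.3}
$$

is a function in $C(\overline D)\cap W^{1,2}_{\rm loc}(D)$ with boundary values $f$ that satisfies the equation in the sense of distributions.

Let $(X,\mathbf P_x)$ be the symmetric diffusion generated by $\mathcal L_0$, realized on path space, and let $\tau$ be its exit time from $D$. It has a transition density [17]. Its martingale part $M$ is defined under every $\mathbf P_x$, and $d\langle M^i,M^j\rangle_t=a_{ij}(X_t)\,dt$ [9]. Let $r_t$ be the reversal map, $X_s\circ r_t=X_{t-s}$ for $s\le t$. For a vector field $F$, put $M^F_t:=\int_0^t(A^{-1}F)(X_s)\cdot dM_s$. With $c:=b-\widehat b$, the weight is

$$
Z_t:=\exp\Big(M^b_t+M^{\widehat b}_t\circ r_t+\int_0^t\big(q-\tfrac12c\cdot A^{-1}c\big)(X_s)\,ds\Big).
\tag{1.4}
$$

The reversed term is at first defined only for fixed $t$, almost everywhere for $\mathbf P_m:=\int\mathbf P_x\,dx$. We say that $Z$ is *well defined* if this term has a version that is a continuous additive functional on $[0,\tau]$ under every $\mathbf P_x$, $x\in D$. The following is the main result of [6] (Theorems 4.4 and 4.5 there).

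**THEOREM 1.1 (Chen and Zhang).** *Suppose in addition that $|b|\in L^p(D)$ and that*

$$
(1-\varepsilon)I\le A\le I\quad\text{on a ball }B_R\supset D,
\tag{1.5}
$$

*where $\varepsilon=\varepsilon(n,R,p)>0$ is small. Then $Z$ is well defined. If $x\mapsto\mathbf E_x[Z_\tau]$ is finite at one point of $D$, then it lies between two positive constants, and for each $f\in C(\partial D)$ problem (1.3) has exactly one solution, namely $u(x)=\mathbf E_x[Z_\tau f(X_\tau)]$.*

The proof in [6] removes $\widehat b$ by an exponential substitution. Meyers's gradient estimate [16], which is the reason for (1.5), keeps the resulting drift in $L^p$. The gauge is then bounded by means of a Girsanov transform, Ancona's comparison of Green functions [1] and a general gauge theorem [5]. Finally, the Dirichlet theory for operators with drift [7], a resolvent computation and a separate boundary analysis show that the expectation solves (1.3).

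C.-Z. Chen, Sun and J. Zhang [4] later used heat kernel estimates to dispense with (1.5) and with the symmetry of $A$. Their proof builds on those of [6, 7]. It assumes that $q-\operatorname{div}\widehat b$ has a small majorant, in place of finiteness of the gauge, and it yields the representation quasi-everywhere. For the Laplacian with singular drift and potential, see also [11, 18].

We prove the assertions in the opposite order. If the gauge is finite at one point, every solution satisfies the representation almost everywhere, so solutions are unique. The lower-order terms are a compact perturbation on a space of functions continuous on $\overline D$, so solutions exist. The solution with boundary value $1$ then dominates the gauge. Thus we never have to show that an expectation is weakly differentiable or continuous at the boundary. We make no change of measure and use none of [1, 5, 7, 16]. The outcome, Theorem 4.1, is Theorem 1.1 under (1.2) alone.

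Several ingredients are borrowed, although we prove each in the form needed. The identity (3.1), the substitution $w=e^vu$, and the use of Jensen's inequality to obtain uniform integrability come from [6]. Reversal of stochastic integrals goes back to Lyons and Zheng [15]. The identity (3.1) for smooth fields is in Lunt, Lyons and Zhang [14], and approximation of the field in $L^2$ is used in [4, 6]. For Schrödinger operators, Fredholm theory on spaces of continuous functions is classical [3], as is the link between the gauge and positive solutions [8]. Our gradient norm is essentially the BMO norm of martingale theory.

Section 2 shows that uniqueness implies existence. Section 3 constructs $Z$ and proves a mean value identity. Section 4 combines the two. The letter $C$ denotes a constant that may change from line to line, and $\|\cdot\|_r$ is the norm of $L^r(D)$.

## 2. A Fredholm alternative.

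Put $\mathcal E(w,\phi):=\frac12\int_DA\nabla w\cdot\nabla\phi\,dx$. For a function $k$ and a vector field $F$ in $L^2(D)$, let $G(k+\operatorname{div}F)$ be the unique $w\in W^{1,2}_0(D)$ with

$$
\mathcal E(w,\phi)=\int_D(k\phi-F\cdot\nabla\phi)\,dx\qquad\text{for all }\phi\in W^{1,2}_0(D).
\tag{2.1}
$$

We quote three standard facts about $\mathcal L_0$.

**(F1)** *Green function* ([2, 17] and [10], Section 4.4). There is a symmetric kernel $G(x,y)\le C\gamma(|x-y|)$ on $D\times D$, continuous and strictly positive off the diagonal, such that

$$
Gk(x):=\int_DG(x,y)k(y)\,dy=\mathbf E_x\int_0^\tau k(X_s)\,ds\qquad(k\ge0,\ x\in D).
$$

For $k\in L^2(D)$ this agrees with (2.1). Taking $k=1$ shows that $\tau<\infty$ a.s.

**(F2)** *De Giorgi–Nash–Stampacchia theory* ([12], Theorems 8.16, 8.29 and 8.30; elementary if $n=1$). If $k,|F|\in L^p(D)$, then $G(k+\operatorname{div}F)$ is continuous on $\overline D$, vanishes on $\partial D$, and is bounded by $C(\|k\|_p+\|F\|_p)$. Problem (1.3) with $\mathcal L_0$ in place of $\mathcal L$ is solvable for every $f\in C(\partial D)$.

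**(F3)** *Fukushima's decomposition* ([10], Theorem 5.4.2 and its local form in Section 5.5). For quasi-continuous $w\in W^{1,2}_{\rm loc}(D)$, put

$$
N^w_t:=w(X_t)-w(X_0)-\int_0^t\nabla w(X_s)\cdot dM_s .
$$

If $\mathcal L_0w\in L^1_{\rm loc}(D)$, then for a.e. $x\in D$ we have, $\mathbf P_x$-a.s., $N^w_t=\int_0^t\mathcal L_0w(X_s)\,ds$ for all $t<\tau$.

Since $X_\varepsilon$ has a density, (F3) and the Markov property give, for *every* $x\in D$ and $\varepsilon>0$,

$$
dw(X_t)=\nabla w(X_t)\cdot dM_t+\mathcal L_0w(X_t)\,dt\quad\text{on }[\varepsilon,\tau),\quad\mathbf P_x\text{-a.s.}
\tag{2.2}
$$

For functions or vector fields on $D$, define the norms

$$
[k]_1:=\sup_{x\in D}G|k|(x),\qquad [k]_2:=\sup_{x\in D}\big(G|k|^2(x)\big)^{1/2}.
$$

Hölder's inequality and (F1) give

$$
[F\cdot F']_1\le[F]_2[F']_2,\qquad [k]_1+[k]_2\le C\|k\|_p .
\tag{2.3}
$$

The proof rests on one energy estimate.

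**LEMMA 2.1.** *Let $k\in L^2(D)$, $|F|\in L^p(D)$ and $w=G(k+\operatorname{div}F)$. Then*

$$
\|w\|_\infty+[\nabla w]_2\le C\big([k]_1+\|F\|_p\big).
$$

PROOF. We may assume $[k]_1+\|F\|_p=1$. Then $\|w\|_\infty\le C$ by (F1) and (F2). Let $\eta$ be a bounded probability density on $D$, and put $\psi:=G\eta$. This is a bounded nonnegative element of $W_0^{1,2}(D)$. Taking $\phi=w\psi$ in (2.1), we get

$$
\frac12\int\psi\,A\nabla w\cdot\nabla w+\frac12\mathcal E(w^2,\psi)=\int kw\psi-\int\psi\,F\cdot\nabla w-\int wF\cdot\nabla\psi .
$$

On the left, $\mathcal E(w^2,\psi)=\int w^2\eta\ge0$. The symmetry of $G$ gives $\int\psi|k|\le[k]_1\le1$ and $\int\psi|F|^2\le[F]_2^2\le C$. For the last term, (2.1) and (F2) give

$$
-\int wF\cdot\nabla\psi=\mathcal E\big(G\operatorname{div}(wF),\psi\big)=\int\eta\,G\operatorname{div}(wF)\le C\|wF\|_p\le C .
$$

So the finite number $J:=\int\psi|\nabla w|^2=\int\eta\,G|\nabla w|^2$ satisfies $J\le C(1+J^{1/2})$, whence $J\le C$. As $\eta$ is arbitrary, $G|\nabla w|^2\le C$ a.e. The bound holds everywhere, because $G\ell(x)=\lim_{\varepsilon\downarrow0}\mathbf E_x[G\ell(X_\varepsilon);\varepsilon<\tau]$ for any $\ell\ge0$. $\square$

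**THEOREM 2.2.** *If $u=0$ is the only solution of (1.3) with $f=0$, then (1.3) has a solution for every $f\in C(\partial D)$.*

PROOF. Let $\mathcal B$ be the space of $u\in C(\overline D)\cap W^{1,2}_{\rm loc}(D)$ with

$$
\|u\|_{\mathcal B}:=\|u\|_\infty+[\nabla u]_2<\infty .
$$

If $K\subset D$ is compact and $x\in D\setminus K$, then $G(x,\cdot)$ has a positive minimum on $K$. Hence $\|\nabla u\|_{L^2(K)}\le C_K[\nabla u]_2$. It follows from Fatou's lemma that $\mathcal B$ is complete. Its unit ball is uniformly bounded, so Rellich's theorem shows that the embedding $\mathcal B\subset L^p(D)$ is compact.

Suppose first that $b,\widehat b,q$ are smooth with compact support in $D$. For $u\in\mathcal B$, define

$$
Tu:=G\big(b\cdot\nabla u+qu-\operatorname{div}(\widehat b\,u)\big)=G\big((q-\operatorname{div}b)u+\operatorname{div}((b-\widehat b)u)\big).
$$

Apply (F2), Lemma 2.1 and (2.3) to the second expression. They show that $Tu$ lies in $\mathcal B$, vanishes on $\partial D$, and has norm at most a multiple of $\|u\|_p$. So $T$ is compact on $\mathcal B$. Lemma 2.1 and (2.3), applied to the first expression, give

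$$
\|T\|_{\mathcal B\to\mathcal B}\le C\big([b]_2+[q]_1+\|\widehat b\|_p\big),
\tag{2.4}
$$

with $C$ independent of $b,\widehat b,q$.

Coefficients satisfying (1.2) are limits of $C_c^\infty(D)$ coefficients in the three norms of (2.4). For bounded coefficients this follows from (2.3). The general case follows by truncation. Indeed,

$$
[q\mathbf 1_{\{|q|>j\}}]_1\le C\sup_x\int_{B(x,r)}\gamma(|x-y|)|q(y)|\,dy+C\gamma(r)\int_{\{|q|>j\}}|q|\,dy,
$$

which tends to $0$ as $j\to\infty$ and then $r\to0$, and the same applies to $|b|^2$.

Since $T$ depends linearly on $(b,\widehat b,q)$, (2.4) shows that the approximating operators converge in norm to a compact operator, again called $T$. Convergence in $\mathcal B$ implies uniform convergence and convergence in $W^{1,2}_{\rm loc}$. Also, the vector fields converge in $L^2_{\rm loc}$ and the potentials in $L^1_{\rm loc}$. Therefore the identities

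$$
\mathcal L_0(u-Tu)=\mathcal Lu\ \text{ in }D,\qquad Tu=0\ \text{ on }\partial D\qquad(u\in\mathcal B)
\tag{2.5}
$$

pass to the limit. By (2.5) and the hypothesis, $I-T$ is injective. By the Fredholm alternative, it is invertible.

Now let $h$ solve $\mathcal L_0h=0$ with boundary values $f$. By (2.2), $h(X)$ is a bounded local martingale on $[\varepsilon,\tau)$, so

$$
\mathbf E_x\int_{\varepsilon\wedge\tau}^\tau(A\nabla h\cdot\nabla h)(X_s)\,ds\le\|h\|_\infty^2 .
$$

Letting $\varepsilon\downarrow0$ shows that $h\in\mathcal B$. By (2.5), $u:=(I-T)^{-1}h$ solves (1.3). $\square$

## 3. Time reversal and a mean value identity.

We first rewrite the reversed integral in forward time.

**LEMMA 3.1.** *Let $|F|\in L^2(D)$, $v=G\operatorname{div}F$ and $t>0$. Then*

$$
M^F_t+M^F_t\circ r_t=N^v_t\qquad\mathbf P_m\text{-a.e. on }\{t<\tau\}.
\tag{3.1}
$$

PROOF. Let $\mu$ be the restriction of $\mathbf P_m$ to $\{t<\tau\}$, viewed as a measure on paths up to time $t$. It is finite, and it is $r_t$-invariant because $X$ is symmetric. The law of each $X_s$ under $\mu$ is dominated by Lebesgue measure. By Itô's isometry and the bound $\|v\|_{W^{1,2}}\le C\|F\|_2$, both sides of (3.1) are bounded linear maps of $F\in L^2$ into $L^2(\mu)$.

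It therefore suffices to treat $F=\phi A\nabla w$ with $\phi,w\in\mathcal S:=G(L^\infty(D))$, provided these fields span a dense subspace. By (2.1), no nonzero element of $W^{1,2}_0(D)$ is $\mathcal E$-orthogonal to $\mathcal S$. So $\mathcal S$ is dense in $W^{1,2}_0(D)$, and it consists of bounded functions. Approximating first $w$ and then $\phi$, we see that the closed span contains $\phi A\nabla w$ for all $w\in C_c^\infty(D)$ and $\phi\in L^2(D)$. Taking $w$ locally equal to a coordinate function shows that it contains every $L^2$ field.

For such $F$, the processes $\phi(X)$ and $w(X)$ are semimartingales by (F3), and

$$
M^F_t=\int_0^t\phi(X_s)\,dw(X_s)-\int_0^t(\phi\,\mathcal L_0w)(X_s)\,ds .
$$

The second integral is unchanged by $r_t$. The first is the limit in $\mu$-measure of left-endpoint sums over uniform partitions, and $r_t$ turns these into the negatives of the right-endpoint sums. Hence

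$$
M^F_t+M^F_t\circ r_t=-\langle\phi(X),w(X)\rangle_t-2\int_0^t(\phi\,\mathcal L_0w)(X_s)\,ds=-\int_0^t\operatorname{div}F(X_s)\,ds,
$$

where $\operatorname{div}F=A\nabla\phi\cdot\nabla w+2\phi\,\mathcal L_0w\in L^2(D)$. Since $\mathcal L_0v=-\operatorname{div}F$, the right-hand side equals $N^v_t$ by (F3). $\square$

From now on,

$$
v:=G\operatorname{div}\widehat b,\qquad \xi:=A^{-1}c-\nabla v .
$$

We have $v\in C(\overline D)$ by (F2) and $[\nabla v]_2<\infty$ by Lemma 2.1. Also $[b]_2$, $[\widehat b]_2$ and $[q]_1$ are finite by (1.2) and (F1). If $[F]_2<\infty$, then $\int_0^{t\wedge\tau}F(X_s)\cdot dM_s$ is an $L^2$-bounded martingale under every $\mathbf P_x$. Thus $N^v-M^{\widehat b}$ is a continuous additive functional on $[0,\tau]$ under every $\mathbf P_x$, $x\in D$. By Lemma 3.1 it is a version of $M^{\widehat b}_t\circ r_t$.

Such a version is unique, so ours agrees with the one in [6]. Indeed, two versions agree for a.e. starting point. By the Markov property, their increments after any time $\varepsilon>0$ agree for every starting point, and we can let $\varepsilon\downarrow0$.

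Thus $Z$ is well defined, positive and continuous on $[0,\tau]$, and

$$
Z_t=e^{v(X_t)-v(X_0)}R_t,\qquad R_t:=\exp\Big(\int_0^t\xi(X_s)\cdot dM_s+\int_0^t\big(q-\tfrac12c\cdot A^{-1}c\big)(X_s)\,ds\Big).
\tag{3.2}
$$

In particular, the stopping times

$$
\sigma_j:=\inf\{t\ge0:\operatorname{dist}(X_t,D^c)\le1/j\ \text{ or }\ Z_t\ge j\}
$$

satisfy $\sigma_j<\tau$ and $\sigma_j\uparrow\tau$, $\mathbf P_x$-a.s. for every $x\in D$.

**LEMMA 3.2.** *If $u$ solves (1.3), then $u(x)=\mathbf E_x[Z_{\sigma_j}u(X_{\sigma_j})]$ for all $x\in D$ and $j\ge1$.*

PROOF. By Itô's formula,

$$
dR_t=R_t\,\xi(X_t)\cdot dM_t+R_tV(X_t)\,dt,\qquad V:=q-c\cdot\nabla v+\tfrac12A\nabla v\cdot\nabla v .
$$

Put $w:=e^vu$, $\Phi:=\frac12A\nabla u-u\widehat b$ and $\Psi:=\frac12A\nabla v+\widehat b$. Then

$$
\operatorname{div}\Phi=-b\cdot\nabla u-qu,\qquad\operatorname{div}\Psi=0,\qquad\tfrac12A\nabla w=e^v\Phi+w\Psi .
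$$

The fields $\Phi,\Psi$ are in $L^2_{\rm loc}$ with divergences in $L^1_{\rm loc}$, and the factors $e^v,w$ are in $C(D)\cap W^{1,2}_{\rm loc}(D)$. So the product rule applies, as one sees by mollifying the factors. Using $e^v\nabla u=\nabla w-w\nabla v$, we obtain

$$
\begin{aligned}
\mathcal L_0w&=e^v(\nabla v\cdot\Phi-b\cdot\nabla u-qu)+\Psi\cdot\nabla w\\
&=(\tfrac12A\nabla v-b)\cdot(\nabla w-w\nabla v)-(\widehat b\cdot\nabla v+q)w+(\tfrac12A\nabla v+\widehat b)\cdot\nabla w\\
&=-A\xi\cdot\nabla w-Vw .
\end{aligned}
$$

This is in $L^1_{\rm loc}(D)$, so (2.2) applies. On $[\varepsilon,\tau)$, the drift of $R_tw(X_t)$ is

$$
R_t\,(\mathcal L_0w+Vw+A\xi\cdot\nabla w)(X_t)\,dt=0 .
$$

Since $Z_tu(X_t)=e^{-v(x)}R_tw(X_t)$, the bounded process $Z_{t\wedge\sigma_j}u(X_{t\wedge\sigma_j})$, $t\ge\varepsilon$, is a $\mathbf P_x$-martingale. Therefore

$$
\mathbf E_x[Z_{\sigma_j}u(X_{\sigma_j})]=\mathbf E_x[Z_{\varepsilon\wedge\sigma_j}u(X_{\varepsilon\wedge\sigma_j})].
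$$

The right-hand side tends to $u(x)$ as $\varepsilon\downarrow0$, by bounded convergence. $\square$

## 4. The gauge and the Dirichlet problem.

We can now prove Theorem 1.1 without its additional hypotheses.

**THEOREM 4.1.** *Let $D$ be a bounded Lipschitz domain, let $A$ be measurable, symmetric, bounded and uniformly elliptic, and assume (1.2). Then $Z$ is well defined. Suppose that $g(x):=\mathbf E_x[Z_\tau]$ is finite at some $x_0\in D$. Then $g$ lies between two positive constants on $D$. Moreover, for each $f\in C(\partial D)$, problem (1.3) has exactly one solution, and*

$$
u(x)=\mathbf E_x[Z_\tau f(X_\tau)]
\tag{4.1}
$$

*for every $x\in D$.*

PROOF. We saw in Section 3 that $Z$ is well defined. By (3.2) and Jensen's inequality,

$$
g\ge\delta:=\exp\big(-2\|v\|_\infty-[q]_1-\tfrac\lambda2[c]_2^2\big)>0\qquad\text{on }D.
$$

For any stopping time $\sigma$, the strong Markov property gives

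$$
\mathbf E_x[Z_\tau\mid\mathcal F_\sigma]=Z_\sigma\,g(X_\sigma)\qquad\text{on }\{\sigma<\tau\}.
\tag{4.2}
$$

Taking $x=x_0$ and $\sigma=t$, we find that $\mathbf P_{x_0}(g(X_t)=\infty,\ t<\tau)=0$ for every $t$. Integration in $t$ gives $G\mathbf 1_{\{g=\infty\}}(x_0)=0$. Hence $g<\infty$ a.e. in $D$.

*Uniqueness and existence.* Let $u$ solve (1.3), and let $g(x)<\infty$. By (4.2),

$$
Z_{\sigma_j}\le\delta^{-1}\mathbf E_x[Z_\tau\mid\mathcal F_{\sigma_j}],
$$

so $(Z_{\sigma_j})_{j\ge1}$ is uniformly integrable under $\mathbf P_x$. Letting $j\to\infty$ in Lemma 3.2, we conclude that

$$
\text{every solution of (1.3) satisfies (4.1) on }\{g<\infty\}.
\tag{4.3}
$$

This set is dense and solutions are continuous, so (1.3) has at most one solution. By Theorem 2.2 it has exactly one, for every $f$.

*Boundedness of the gauge.* Let $u_1$ be the solution with $f=1$. By (4.3), $u_1=g$ a.e., so $u_1\ge0$ on $\overline D$. Fatou's lemma and Lemma 3.2 now give, for every $x\in D$,

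$$
g(x)\le\liminf_{j\to\infty}\mathbf E_x[Z_{\sigma_j}u_1(X_{\sigma_j})]=u_1(x)\le\|u_1\|_\infty .
$$

Thus $\delta\le g\le\|u_1\|_\infty$ on $D$, and (4.3) gives (4.1) everywhere. $\square$

**REMARK 4.2.** Take $b=\widehat b=-\frac12A\nabla\rho$ in $D$, with $\rho\in W^{1,p}(D)$. Then $\mathcal L_0(v-\rho)=0$, so $N^v=N^\rho$ by (2.2), and $Z_t=\exp(N^\rho_t+\int_0^tq(X_s)\,ds)$. The generalized Feynman–Kac functional treated separately in [6], Section 5, is therefore covered by Theorem 4.1.

**REMARK 4.3.** The Lipschitz condition enters only through the continuity up to $\partial D$ in (F2). The proof applies to any bounded domain for which (F2) holds. The condition $|\widehat b|\in L^p(D)$ is used in an essential way. In particular, we have not reproved the separate quasi-everywhere representation of [6], Theorem 2.3, which allows $|\widehat b|^2\in\mathbf K_n$ under the sign condition $q\le\operatorname{div}\widehat b$.
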